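\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Information Acquisition and Risk Aversion:\\ The Marginal Agent Pays Most}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} This paper asks who pays most for noisy information in the standard models of insurance and project choice. Among agents who would otherwise stay uninsured, we prove that willingness to pay increases with risk aversion, for every insurance menu, under a joint condition on background risk and the signal. The condition holds for normal, gamma, lognormal and Pareto losses observed with any additive log-concave noise. The conclusion was previously known for log-convex densities, and thin tails were known to permit reversals. For Weibull losses, it holds for all such noise exactly when the tail is no thinner than the normal one. We then allow the uninformed choice to vary across agents. In a broad class of two-action problems, willingness to pay is single-peaked in risk aversion, with its peak at the agent who is indifferent without information. For two jointly normal prospects we give a necessary and sufficient condition for this pattern. The proofs replace single crossing, which fails here, by a comparison between buying information and insuring at random.

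\section{Introduction}\label{sec:intro}

A household can order an inspection before deciding whether to insure, and a firm can commission a study before committing to a project. Only some do so. It has long been known that risk aversion has no effect of uniform sign on the value of such information \citep{hilton}. The useful question is whether the sign can be determined in the models that economists actually use.

\citet{ccgs}, henceforth CCGS, give the most general answer so far. They consider agents who would hold no asset if uninformed. If the available assets are investments and background wealth has a log-concave density, the more risk averse pay less for information. If the assets are insurance and the density is log convex on a support unbounded below, the more risk averse pay more. CCGS also show that the insurance result can be reversed whenever the left tail is super-exponential.

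Two gaps remain. First, log convexity excludes normal and lognormal losses, and indeed every loss density with an interior mode. Only the reflected exponential distribution satisfies the hypotheses of both theorems. Second, agents are compared only when they all make the same uninformed choice. The theory therefore cannot say who buys information in a population in which some would insure and others would not.

Our main result addresses the first gap. Theorem~\ref{thm:insurance} shows that willingness to pay increases with risk aversion, for every insurance menu, whenever a likelihood ratio built from the prior and the signal is single-peaked. This condition includes the log-convex case of CCGS. It also holds for most standard loss distributions, the normal among them, when the signal is wealth plus log-concave noise of any precision. No restriction is placed on the shape of utility or the size of the stakes. A thin tail does not by itself reverse the comparative static. What matters is how it compares with the tail of the signal's error.

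We address the second gap for problems with two actions. Theorem~\ref{thm:peak} gives conditions under which willingness to pay rises with risk aversion up to the agent who is indifferent between the actions, and falls afterward. At every price, the buyers then form an interval of risk attitudes. This covers the classical decision to accept or reject a normally distributed project. Theorem~\ref{thm:normal} treats two imperfectly correlated normal prospects. The pattern holds for all additive signals about their difference if and only if no mixture of the two has lower variance than the safer one.

The argument differs from the usual one. The distributions of terminal wealth with and without information can cross several times, so a single-crossing criterion does not apply. We use instead the fact that the agent declines insurance when uninformed. Suppose that buying information raises the probability of ending below some level $t$. We show that above $t$ the purchase is then dominated by choosing insurance at random, without paying. The agent does not want random insurance. Any gain she obtains from information must therefore come from outcomes below $t$, and these count for more as risk aversion grows.

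Section~\ref{sec:examples} gives two examples and Section~\ref{sec:env} the model. Section~\ref{sec:main} contains the three theorems. Section~\ref{sec:reversals} shows where the insurance result stops being true. Section~\ref{sec:ext} gives applications and extensions, Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the Appendix.

\section{Motivating Examples}\label{sec:examples}

The first example displays the pattern that we will establish. The second shows why it requires a new argument. In both, $\Phi$ is the standard normal CDF.

\begin{example}\label{ex:cara}
An entrepreneur owns a project worth $W\sim N(1,1)$, which she can exchange for a sure payoff of zero. The exchange is a full insurance contract. She can first buy a signal that is jointly normal with $W$, with correlation $\eta\in(0,1)$. Her utility is $-e^{-rm}$, so without information she keeps the project if $r<2$ and gives it up if $r>2$. Writing $\Delta=|1-r/2|$, a direct calculation \citep[compare][]{bickel} gives her willingness to pay as
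\[
M(r)=-\frac1r\log\left[\Phi\Bigl(\frac{\Delta}{\eta}-\frac{r\eta}{2}\Bigr)+e^{r\Delta}\,\Phi\Bigl(-\frac{\Delta}{\eta}-\frac{r\eta}{2}\Bigr)\right].
\]
For $\eta=1/2$ and $r=1,2,3,4$, the values are $0.054$, $0.241$, $0.084$ and $0.022$. The indifferent entrepreneur pays most.
\end{example}

\begin{example}\label{ex:crossing}
In the same problem, suppose that she pays $0.1$ and keeps the project when the signal exceeds its mean. Let $G$ be the CDF of her terminal wealth and $F$ that of $W$. For $m<-0.1$, $G(m)$ tends to $F(m+0.1)/2$ as $\eta\to0$. This limit is above $F(m)$ at $m=-10$ and below it at $m=-1$. Moreover, $G(0)\ge F(0.1)>F(0)$. For small $\eta$, therefore, $G-F$ is positive, then negative, then positive. It is not single crossing in either direction.
\end{example}

The second example suggests that the first might be an accident of exponential utility. Theorem~\ref{thm:peak} shows that the pattern holds in every family of utilities ordered by risk aversion.

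\section{Environment}\label{sec:env}

We use the model of CCGS, allowing for a continuum of signals and for an uninformed choice other than the status quo.

Background wealth $W$ has CDF $F$ and takes values in an interval $J$. An experiment produces a real signal $S$. Given $W=w\in J$, the signal has a jointly measurable density $h_w(s)$ with respect to a fixed $\sigma$-finite measure. Experiments are always \emph{MLR-ordered}:
\[
h_w(s)h_{w'}(s')\ge h_w(s')h_{w'}(s)\qquad\text{for } w\le w',\ s\le s'.
\]
An \emph{upper set} of signals is a half-line unbounded above, or $\emptyset$, or $\R$. For an upper set $A$, let $q_A(w)=\Pr(S\in A\mid W=w)$ be the probability of this good news. For upper sets $A\subseteq A'$, integrating over $s\in A'\setminus A$ and $s'\in A$ gives
\begin{equation}\label{eq:tp2}
q_A(w)\,q_{A'}(w')\le q_A(w')\,q_{A'}(w)\qquad\text{for } w\le w'.
\end{equation}
In particular, $q_A$ is nondecreasing.

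\subsection{Menus}

An \emph{asset} $b:\R\to\R$ pays $b(w)$ when background wealth is $w$. It is an \emph{insurance} if $b$ is nonincreasing and $w+b(w)$ is nondecreasing. It is an \emph{investment} if $b$ is nondecreasing. Given a crossing point $w^*\in\R$, write $b\preceq b'$, and call $b'$ \emph{more protective}, if
\[
b\le b'\ \text{ on }(-\infty,w^*]\qquad\text{and}\qquad b\ge b'\ \text{ on }[w^*,\infty).
\]
An \emph{insurance menu} is a set $B$ of insurances that contains the zero asset $\zero$ and is totally ordered by $\preceq$ for some $w^*$. An \emph{investment menu} is defined in the same way.\footnote{CCGS also allow $w^*=\pm\infty$. The assets are then ordered pointwise, and information is worthless.} Every asset in such a menu vanishes at $w^*$. In an insurance menu, $\zero$ is the least protective asset, and each map $w\mapsto w+b(w)$ is nondecreasing and $1$-Lipschitz.

\subsection{Willingness to Pay for Information}

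A \emph{utility} is a continuous, strictly increasing $u:\R\to\R$ with $\E|u(W+b(W)+c)|<\infty$ for all $b\in B$ and $c\in\R$.\footnote{CCGS require integrability only of $u(W)$, and add growth and compactness conditions that we do not need.} It need not be concave. We call $u$ \emph{more risk averse} than $v$ if it is a concave transformation of $v$. Equivalently, the Stieltjes measures satisfy $\mathrm du=\psi\dd v$ for a positive nonincreasing function $\psi$. A utility has \emph{decreasing absolute risk aversion} (DARA) if it has a positive, log-convex derivative. This includes exponential and linear utility.

A \emph{strategy} $s\mapsto\beta_s\in B$ is a Borel map with finitely many values.\footnote{For insurance menus, allowing all Borel strategies changes nothing. The menu is separable under locally uniform convergence, so each such strategy is a pointwise limit of finite-valued ones. Payoffs converge by dominated convergence, since $w+b(w)$ lies between $w$ and $w^*$.} Agent $u$ \emph{buys at price} $\mu\ge0$ if some strategy satisfies
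\begin{equation}\label{eq:buy}
\E u\bigl(W+\beta_S(W)-\mu\bigr)>\sup_{b\in B}\E u\bigl(W+b(W)\bigr).
\end{equation}
Her \emph{willingness to pay} $M(u)$ is the supremum of the prices at which she buys, and is zero if there are none. If \eqref{eq:buy} holds as a weak inequality at $\mu$, she buys at every lower price, so $M(u)\ge\mu$. Following CCGS, $u$ satisfies \emph{ZAZI} (zero asset under zero information) if $\zero$ attains the supremum in \eqref{eq:buy}. Statements that $M$ increases or decreases are meant in the weak sense.

\section{Main Comparative-Statics Results}\label{sec:main}

We first compare agents who would not insure when uninformed. We then remove this restriction in two-action problems. The last two subsections present the method and prove the theorems.

\subsection{Insurance Menus in Regular Environments}

Suppose that $W$ has a density $f$ that is positive and continuous on $J=(-\infty,\omega)$, where $\omega\le\infty$, and zero elsewhere. For an upper set $A$ and $c\ge0$, define
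\begin{equation}\label{eq:rho}
\rho_{A,c}(w)=\frac{q_A(w)f(w)}{f(w-c)},\qquad w\in J.
\end{equation}
The numerator is the density of hearing good news and being left with $w-c$ after paying $c$. The denominator is the density of the same wealth for an agent who pays nothing.

\begin{definition}\label{def:regular}
The environment is \emph{regular} if $W$ has a density as above and $\rho_{A,c}$ is quasi-concave on $J$ for every upper set $A$ and every $c\ge0$.
\end{definition}

Regularity involves neither preferences nor the menu.

\begin{theorem}\label{thm:insurance}
Let the environment be regular and let $B$ be an insurance menu. If $u$ is more risk averse than $v$ and satisfies ZAZI, then $v$ satisfies ZAZI and
\[
M(u)\ge M(v).
\]
\end{theorem}

Two forces act on \eqref{eq:rho} as the state worsens. With a thin tail, the factor $f(w)/f(w-c)$ grows, because the price pushes relatively more probability into bad outcomes. The factor $q_A(w)$ shrinks, because false reassurance becomes rarer. Regularity says that once the second force has taken over, it continues to prevail in all worse states. The next result shows how often this is the case.

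\begin{proposition}\label{prop:regular}
Let $f$ be positive and continuous on $J=(-\infty,\omega)$ and zero elsewhere. The environment is regular in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\log f$ is convex on $J$.
\item $f$ is twice continuously differentiable, $\min\{0,(\log f)''\}$ is nonincreasing on $J$, and every $q_A$ is log concave.
\item $W=\omega-L$ with $L$ gamma or lognormal, and $S=-\log L+\varepsilon$, where $\varepsilon$ is independent of $L$ and has a log-concave density.
\end{enumerate}
\end{proposition}

Case (i) is the hypothesis of Theorem~2 in CCGS. In case (ii), the density may be strictly log concave, provided its log concavity does not intensify as losses grow. A normal density qualifies, and Section~\ref{sec:losses} lists others. The condition on $q_A$ holds for every \emph{additive signal}, by which we mean $S=W+\varepsilon$ with $\varepsilon$ independent and with a log-concave density. This is the usual condition for a location experiment to be MLR-ordered. The condition on $q_A$ also holds when an additive signal is reported only by intervals, as with ratings and with logit or probit tests.

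\subsection{The Marginal Agent}

Now let $B=\{\zero,b\}$ be an insurance menu, and write $T(w)=w+b(w)$ for insured wealth. Say that $u$ \emph{abstains} if $\E u(W)\ge\E u(T(W))$, and that she \emph{insures} if the opposite weak inequality holds. She is \emph{marginal} if both hold.

\begin{theorem}\label{thm:peak}
Let the environment be regular, let $B=\{\zero,b\}$ be an insurance menu, and let $u$ be more risk averse than $v$.
\begin{enumerate}[label=(\Roman*)]
\item If $u$ abstains, then $v$ abstains and $M(u)\ge M(v)$.
\item If $v$ insures, then $u$ insures, and $M(u)\le M(v)$ under any one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $T$ is constant on $[w^*,\infty)$;
\item $T$ is convex on $[w^*,\infty)$ and $f$ is log concave;
\item $u$ or $v$ has DARA.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (a) covers the choice between a risky project and a sure amount. Condition (b) covers proportional insurance, deductibles and their combinations, since all of these make $T$ convex. Condition (c) covers every contract.

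Consider any family of agents ordered by risk aversion, and assume (a), (b), or that its members have DARA. Along the family, $M$ rises while agents abstain and falls once they insure. The agents who buy at a given price thus form an interval, and a marginal agent pays at least as much as anyone else in the family. The reason for the turn is that information plays two roles. An agent who would abstain uses it to shed risk after bad news. An agent who would insure uses it to take risk back after good news.

\subsection{Jointly Normal Prospects}

So far the payoff of one action has been a function of the payoff of the other. In the normal model we can drop this restriction and obtain a characterization.

An agent must choose between terminal wealths $X_0$ and $X_1$, which are jointly normal with $\Var X_0<\Var X_1$. She can first buy the signal $S=X_1-X_0+\varepsilon$, where $\varepsilon$ is independent of $(X_0,X_1)$. Utilities and $M$ are defined as before, with $X_0$ and $X_1$ in place of the variables $W+b(W)$.

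\begin{theorem}\label{thm:normal}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $\varepsilon$ with a log-concave density, willingness to pay increases with risk aversion among agents who weakly prefer $X_1$ when uninformed, and decreases with risk aversion among those who weakly prefer $X_0$.
\item $\Cov(X_0,X_1-X_0)\ge0$.
\end{enumerate}
\end{theorem}

Condition (ii) says that no convex combination of the two prospects has lower variance than $X_0$.

\subsection{A Dominance Approach}\label{sec:approach}

We use two standard facts. If $X$ and $X'$ have CDFs $F_X$ and $F_{X'}$ and finite expected utility, then
\begin{equation}\label{eq:parts}
\E v(X)-\E v(X')=\int(F_{X'}-F_X)\dd v,
\end{equation}
and the integral converges absolutely. Next, let $\mathrm du=\psi\dd v$ with $\psi$ positive and nonincreasing. If an integrable function $D$ is nonpositive below $m_0$ and nonnegative above it, then
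\begin{equation}\label{eq:sc}
\int D\dd u\le\psi(m_0)\int D\dd v.
\end{equation}

The proof of Theorem~\ref{thm:insurance} has three steps. The first is a version of a result of \citet{karlinrubin}. Call a strategy \emph{monotone} if $s\le s'$ implies $\beta_{s'}\preceq\beta_s$.

\begin{lemma}[Monotone strategies]\label{lem:monotone}
Let $B$ be an insurance or an investment menu. If $u$ buys at price $\mu$, then some monotone strategy satisfies \eqref{eq:buy}.
\end{lemma}

The second step takes the place of single crossing. A \emph{blind lottery} draws one of finitely many assets in $B$, independently of $W$ and at no charge.

\begin{lemma}[Dominance criterion]\label{lem:criterion}
Let $B$ be an insurance menu, and let $G$ be the CDF of $W+\beta_S(W)-\mu$. Suppose that terminal wealth under some blind lottery has a CDF $H$ such that, for every $t$,
\begin{equation}\label{eq:dom}
G(t)>F(t)\quad\Longrightarrow\quad G(m)\ge H(m)\ \text{ for all } m\ge t.
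\end{equation}
If $v$ satisfies ZAZI and $\int v\dd G\ge\int v\dd F$, then $\int u\dd G\ge\int u\dd F$ for every more risk-averse $u$.
\end{lemma}

\begin{proof}
Each asset moves wealth toward $w^*$ without passing it. Hence $F-H$ is nonnegative below $w^*$ and nonpositive above it. By ZAZI and \eqref{eq:parts}, $\int(F-H)\dd v\le0$. It follows that $\int_t^\infty(F-H)\dd v\le0$ for every $t$.

Let $I(t)=\int_{-\infty}^t(F-G)\dd v$. This function is continuous, with $I(-\infty)=0$ and $I(\infty)\ge0$. If $G(t)>F(t)$, then \eqref{eq:dom} gives
\[
I(t)=I(\infty)-\int_t^\infty(F-G)\dd v\ \ge\ -\int_t^\infty(F-H)\dd v\ \ge\ 0.
\]
For arbitrary $t$, let $t_0=\sup\{t'\le t:G(t')>F(t')\}$, with $\sup\emptyset=-\infty$. Then $I(t_0)\ge0$ by continuity, and $F\ge G$ on $(t_0,t]$. So $I(t)\ge0$ for every $t$.

Finally, each set $\{\psi>y\}$ is empty, a lower half-line or $\R$. By Fubini's theorem,
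\[
\int(F-G)\dd u=\int_0^\infty\int_{\{\psi>y\}}(F-G)\dd v\dd y\ge0.\qedhere
\]
\end{proof}

The third step is the main technical result of the paper.

\begin{lemma}[Dominating lottery]\label{lem:lottery}
Let the environment be regular and let $B$ be an insurance menu with $w^*<\omega$. For every monotone strategy and every price $\mu\ge0$, some blind lottery satisfies \eqref{eq:dom}.
\end{lemma}

The idea is clearest when the only contract is full insurance and the agent declines it after news in $A$. For $m<w^*-\mu$,
\[
G(m)=\int_{-\infty}^m\rho_{A,\mu}(w+\mu)f(w)\dd w.
\]
If $G(t)>F(t)$ in this region, the ratio in the integrand has exceeded one somewhere below $t$. By quasi-concavity, it cannot afterward fall below a level $\Lambda\le1$ that it reaches again in states above $w^*$. Hence $G(m)\ge\Lambda F(m)$ for $t\le m<w^*-\mu$. The right side is what the agent obtains by declining insurance blindly with probability $\Lambda$. Appendix~\ref{app:lottery} chooses the probabilities so that the comparison also holds at high wealth, and extends it to any number of partial contracts.

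Two simpler lemmas handle agents who insure.

\begin{lemma}\label{lem:falling}
In the setting of Theorem~\ref{thm:peak}, assume (a) or (b). Let $G$ be the CDF of terminal wealth under a monotone strategy at price $\mu$, and let $D=F_{T(W)}-G$. Then $D\le0$ below $w^*$, and $D(m)>0$ implies $D(m')\ge0$ for all $m'>m$.
\end{lemma}

\begin{lemma}\label{lem:dara}
Let $W$ have any distribution, let $T$ be nondecreasing, and let $Y=\beta_S(W)-\mu$, where $\mu\ge0$ and $\beta$ is a monotone strategy on an investment menu. Let $u$ be more risk averse than $v$, with both integrable at $T(W)$ and at $T(W)+Y$. If $u$ or $v$ has DARA, then
\[
\E u(T(W)+Y)>\E u(T(W))\quad\Longrightarrow\quad\E v(T(W)+Y)>\E v(T(W)).
\]
\end{lemma}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:insurance}]
For $b\in B$, the function $F_{W+b(W)}-F$ is nonpositive below $w^*$ and nonnegative above it. By \eqref{eq:parts} and \eqref{eq:sc},
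\begin{equation}\label{eq:choice}
\E u(W)-\E u(W+b(W))\le\psi(w^*)\bigl[\E v(W)-\E v(W+b(W))\bigr].
\end{equation}
So $v$ satisfies ZAZI. If $w^*\ge\omega$, the assets are ordered pointwise on $J$, and $M(u)=M(v)=0$.

Let $w^*<\omega$ and suppose that $v$ buys at price $\mu$. By Lemma~\ref{lem:monotone}, she can do so with a monotone strategy. By Lemmas~\ref{lem:lottery} and~\ref{lem:criterion}, the same strategy at the same price gives $u$ at least $\E u(W)$, which is her uninformed payoff. Hence $M(u)\ge\mu$. Take the supremum over such prices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Part (I) follows from Theorem~\ref{thm:insurance}. In part (II), $u$ insures by \eqref{eq:choice}. Suppose that $u$ buys at price $\mu$. By Lemma~\ref{lem:monotone}, she can do so by declining the contract exactly when $S$ lies in some upper set $A$. Her terminal wealth is then $T(W)+Y$, where $Y=-b(W)\mathbf 1_A(S)-\mu$, and $\E u(T(W)+Y)>\E u(T(W))$. It suffices to prove the same inequality for $v$.

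Under (a) or (b), the function $D$ of Lemma~\ref{lem:falling} satisfies $\int D\dd u>0$. Thus $m_0=\inf\{m:D(m)>0\}$ is finite, and \eqref{eq:sc} gives $\int D\dd v>0$. Under (c), apply Lemma~\ref{lem:dara} to the investment menu $\{\zero,-b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $R=X_1-X_0$, which is nondegenerate, and let $\gamma=\Cov(X_0,R)/\Var R$. Then $X_0=\gamma R+N$ and $X_1=(1+\gamma)R+N$, where $N$ is normal or constant and is independent of $(R,S)$.

Assume (ii), so that $\gamma\ge0$. Put $W=(1+\gamma)R$ and $T(w)=\gamma w/(1+\gamma)$. Agent $u$ faces the problem of Theorem~\ref{thm:peak} with the utility $\hat u(x)=\E u(x+N)$. This function is finite and continuous by the integrability assumption and the monotonicity of $u$. The signal $(1+\gamma)S$ is additive, so the environment is regular by Proposition~\ref{prop:regular}(ii). Condition (b) also holds.

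It remains to check that averaging over $N$ preserves the order of risk aversion, a known fact \citep{jewitt87,pratt88}. This is clear if $N$ is constant. Otherwise, Fubini's theorem shows that $\hat u$ is locally absolutely continuous with derivative $\int f_N(m-x)\dd u(m)$. Hence $\hat u'(x)/\hat v'(x)$ is the mean of $\psi$ under the probability measure proportional to $f_N(m-x)\dd v(m)$. These measures increase with $x$ in the likelihood-ratio order, so the mean is nonincreasing. Theorem~\ref{thm:peak} now gives (i).

Assume instead that $\gamma<0$. Then $\Sigma:=\Var X_1-\Var X_0=(1+2\gamma)\Var R$ lies in $(0,\Var R)$. Take $\varepsilon$ normal, let $Z$ be the standardized signal, and set $\eta_i=\Cov(X_i,Z)$ and $d=\eta_1-\eta_0$. Since $d^2\to\Var R$ as $\Var\varepsilon\to0$, we can arrange that $d^2>\Sigma$.

For $u_r(m)=-e^{-rm}$, the certainty equivalent of $X_i$ given the signal is
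\[
C_i=\E X_i+\eta_iZ-\tfrac r2(\Var X_i-\eta_i^2).
\]
For large $r$ the uninformed agent chooses $X_0$. Then $M(u_r)$ is finite and equals the certainty equivalent of $\max\{C_0,C_1\}$ minus that of $X_0$. For $\theta\in(0,1)$, the maximum is at least the normal variable $(1-\theta)C_0+\theta C_1$. Therefore
\[
M(u_r)\ge\theta\,\E R+\tfrac{\theta r}{2}\bigl[(1-\theta)d^2-\Sigma\bigr].
\]
For small $\theta$ the bracket is positive. So $M(u_r)\to\infty$ as $r\to\infty$, and (i) fails.
\end{proof}

\section{Comparative-Statics Reversals}\label{sec:reversals}

The ratio \eqref{eq:rho} also identifies environments in which the conclusion of Theorem~\ref{thm:insurance} is false. This happens when false reassurance fades too slowly to offset the price.

\begin{proposition}\label{prop:reversal}
Let $W$ have a finite mean and a density that is positive and continuous on $J=(-\infty,\omega)$. Suppose that $S$ is not independent of $W$ and that
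\[
\liminf_{w\to-\infty}\rho_{A,c}(w)>1
\]
for every $c>0$ and every upper set $A$ with $\Pr(S\in A)>0$. Then there are an insurance menu $\{\zero,b\}$ and concave utilities $u,v$ satisfying ZAZI such that $u$ is more risk averse than $v$ and $M(u)<M(v)$.
\end{proposition}

The proof, in Appendix~\ref{app:reversal}, adapts the perturbation used for Proposition~3 of CCGS. They construct a test whose probability of good news stays constant throughout the worst states. Here the experiment is given, which lets us locate the boundary.

\begin{corollary}\label{cor:boundary}
Let $W$ be as in Proposition~\ref{prop:reversal}.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is continuously differentiable and $(\log f)'(w)/|w|\to\infty$ as $w\to-\infty$, a reversal occurs for the additive signal with logistic noise.
\item Let $W=\omega-L$, with $L$ Weibull of shape $k$. The conclusion of Theorem~\ref{thm:insurance} holds for all additive signals and all insurance menus if and only if $k\le2$.
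\item If $W$ is normal, a reversal occurs for every informative pass--fail test whose pass probability $q$ satisfies $\log q(w)=o(|w|)$ as $w\to-\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\log\rho_{A,c}(w)=\log q_A(w)+\int_{w-c}^w(\log f)'$. In (i), the first term is $O(|w|)$ and the second grows faster than any multiple of $|w|$. In (iii), the first term is $o(|w|)$ and the second is $c|w|/\Var W+O(1)$. Proposition~\ref{prop:reversal} applies in both cases.

For (ii), normalize the scale and let $\ell=\omega-w$. Then $(\log f)'=k\ell^{k-1}-(k-1)/\ell$, so (i) applies when $k>2$. Also $(\log f)''=(1-k)(\ell^{-2}+k\ell^{k-2})$. This is nonnegative for $k\le1$ and nonincreasing in $w$ for $1<k\le2$, so Proposition~\ref{prop:regular}(ii) applies when $k\le2$.
\end{proof}

For normal wealth, $(\log f)'(w)/|w|$ has a finite positive limit. The normal model thus lies at the edge of the region in which the insurance result holds for all additive signals.

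\section{Extensions and Applications}\label{sec:ext}

We first list loss distributions covered by the theorems. We then return to investments, and finally show that Theorem~\ref{thm:peak} does not extend to three actions.

\subsection{Standard Loss Distributions}\label{sec:losses}

Let $W$ be a constant minus a loss with density $g$. The condition on $f$ in Proposition~\ref{prop:regular}(ii) holds if $(\log g)''$ is nondecreasing wherever it is negative. This property is unaffected by changes of location and scale. It can be read from the last column below, where $\ell>0$ except in the first two rows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Loss & $g(\ell)$, up to a constant & $(\log g)''(\ell)$\\ \hline
Normal & $e^{-\ell^2/2}$ & $-1$\\
Gumbel & $\exp(-\ell-e^{-\ell})$ & $-e^{-\ell}$\\
Gamma & $\ell^{k-1}e^{-\ell}$ & $(1-k)/\ell^2$\\
Lognormal (mode $1$) & $\exp\bigl(-(\log\ell)^2/(2\sigma^2)\bigr)$ & $(\log\ell-1)/(\sigma\ell)^2$\\
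Inverse Gaussian & $\ell^{-3/2}e^{-k\ell-1/\ell}$ & $(3\ell-4)/(2\ell^3)$\\
Fr\'echet & $\ell^{-k-1}\exp(-\ell^{-k})$ & $(k+1)(1-k\ell^{-k})/\ell^2$\\
Pareto & $(1+\ell)^{-k-1}$ & $(k+1)/(1+\ell)^2$\\
Weibull, $k\le2$ & $\ell^{k-1}\exp(-\ell^k)$ & $(1-k)(\ell^{-2}+k\ell^{k-2})$
\end{tabular}
\end{center}

Each of these, combined with any additive signal, gives a regular environment. Log convexity covers only the Pareto row and the gamma and Weibull rows with $k\le1$. Proposition~\ref{prop:regular}(iii) adds multiplicative errors, including the conjugate model in which a lognormal loss is observed with lognormal noise.

\subsection{Investment Menus under Arbitrary Background Risk}

Lemma~\ref{lem:dara} also removes the tail condition from the investment theorem of CCGS, at the cost of a standard assumption on one of the two agents.

\begin{proposition}\label{prop:investment}
Let $W$ have any distribution and let $B$ be an investment menu. Suppose that $u$ is more risk averse than $v$, that both satisfy ZAZI, and that one of them has DARA. Then $M(u)\le M(v)$.
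\end{proposition}

\begin{proof}
If $u$ buys at a price, she can do so with a monotone strategy, by Lemma~\ref{lem:monotone}. Lemma~\ref{lem:dara} with $T(w)=w$ shows that $v$ buys at that price.
\end{proof}

A reversal for investments, such as the one in Proposition~2 of CCGS, therefore requires both agents to violate DARA.

\subsection{Three Actions}

Theorem~\ref{thm:insurance} applies to menus of any size, but the single peak does not. In Example~\ref{ex:cara}, let the entrepreneur retain a share $a\in\{0,\frac12,1\}$ of the project. Given the standardized signal $Z$, share $a$ has certainty equivalent $a+a\eta Z-ra^2(1-\eta^2)/2$. Let $\mathcal A(r)$ be the set of shares that are optimal without information. Differentiating at $\eta=0$, which dominated convergence permits, gives
\[
\lim_{\eta\downarrow0}\frac{M(r)}{\eta}=\E\max_{a\in\mathcal A(r)}aZ.
\]
Here $\mathcal A(4/3)=\{\frac12,1\}$, $\mathcal A(2)=\{\frac12\}$ and $\mathcal A(4)=\{0,\frac12\}$. The limit is positive at $r=4/3$ and at $r=4$, and zero at $r=2$. With a weak signal, both marginal agents pay strictly more than an agent between them.

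\section{Related Literature}\label{sec:lit}

\paragraph{Risk aversion and the value of information.}
\citet{hilton} and \citet{eeckhoudt} explain why no general sign is available. \citet{cgs13,cgs17} obtain a decreasing relation for investors with a safe status quo. The closest paper is CCGS, from which we take the question, the model, the two kinds of menu and ZAZI. Their theorems restrict background risk and hold for all MLR-ordered experiments. They also treat full revelation under any background risk. Theorem~\ref{thm:insurance} restricts the prior and the experiment jointly, which is what allows it to reach thin tails with noisy signals.

\paragraph{Two-action problems.}
Decision analysts have studied the choice between a lottery and a sure amount since at least \citet{mehrez}. \citet{abbas} show that, among agents who reject the lottery, the more risk averse value perfect and partition information less. Case (a) of Theorem~\ref{thm:peak}(II) is essentially their result. Among agents who accept, they find the opposite order for perfect information and show that it can fail for partitions. Theorem~\ref{thm:peak}(I) establishes this harder half for noisy signals in regular environments. \citet{bakir} studies the selling price of information. \citet{delquie} relates the value of information to the intensity of the prior preference, and \citet{bickel} solves the normal model with exponential utility. The idea that indifference makes information most valuable belongs to this literature. Our comparison is across arbitrary utilities ordered by risk aversion.

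\paragraph{Methods.}
The last step of Lemma~\ref{lem:criterion} is second-order dominance measured in units of $v$, as in \citet{diamond}. Inequality \eqref{eq:sc} is the single-crossing argument of \citet{jewitt89}. Lemma~\ref{lem:falling} adapts the log-concavity argument of CCGS to an insured status quo. Lemma~\ref{lem:dara} adapts the DARA argument of \citet{krw}, developed further by \citet{jewitt87} and \citet{pratt88}. The passage from one contract to many in Lemma~\ref{lem:lottery} is similar in spirit to the closure theorems of reliability theory \citep{bem,blocksavits}, although it does not use them. To our knowledge, the comparison with a blind lottery is new. It makes ZAZI an active part of the distributional argument.

\section{Conclusion}\label{sec:conclusion}

Among agents who would stay uninsured, the more risk averse pay more for information in the normal model and in the other standard loss models listed above. Reversals arise when the signal's errors are heavy-tailed relative to wealth. With two actions, and under the conditions of Theorem~\ref{thm:peak}, the agents who become informed are those whose risk aversion is near the level at which the uninformed decision switches. A market model with costly information can therefore describe its informed population by two cutoffs.

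Regularity is a sufficient condition, and we do not claim that it is necessary. Our exact characterizations are those of Theorem~\ref{thm:normal} and Corollary~\ref{cor:boundary}(ii). Menus without a common crossing point, and loss distributions with an atom at zero, are not covered by Theorem~\ref{thm:insurance}.

\begin{thebibliography}{99}
\bibitem[Abbas et~al.(2013)]{abbas} Abbas, A.~E., N.~O. Bak{\i}r, G.-A. Klutke, and Z. Sun. 2013. ``Effects of Risk Aversion on the Value of Information in Two-Action Decision Problems.'' \emph{Decision Analysis} 10: 257--275.
\bibitem[Bak{\i}r(2015)]{bakir} Bak{\i}r, N.~O. 2015. ``Monotonicity of the Selling Price of Information with Risk Aversion in Two Action Decision Problems.'' \emph{Central European Journal of Economic Modelling and Econometrics} 7.
\bibitem[Bickel(2008)]{bickel} Bickel, J.~E. 2008. ``The Relationship between Perfect and Imperfect Information in a Two-Action Risk-Sensitive Problem.'' \emph{Decision Analysis} 5: 116--128.
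\bibitem[Birnbaum et~al.(1966)]{bem} Birnbaum, Z.~W., J.~D. Esary, and A.~W. Marshall. 1966. ``A Stochastic Characterization of Wear-Out for Components and Systems.'' \emph{Annals of Mathematical Statistics} 37: 816--825.
\bibitem[Block and Savits(1976)]{blocksavits} Block, H.~W., and T.~H. Savits. 1976. ``The IFRA Closure Problem.'' \emph{Annals of Probability} 4: 1030--1032.
\bibitem[Cabrales, Curello, Gossner, and Serrano(2026)]{ccgs} Cabrales, A., G. Curello, O. Gossner, and R. Serrano. 2026. ``Comparative Statics of Information Acquisition and Risk Aversion.'' arXiv preprint, September.
\bibitem[Cabrales et~al.(2013)]{cgs13} Cabrales, A., O. Gossner, and R. Serrano. 2013. ``Entropy and the Value of Information for Investors.'' \emph{American Economic Review} 103: 360--377.
\bibitem[Cabrales et~al.(2017)]{cgs17} Cabrales, A., O. Gossner, and R. Serrano. 2017. ``A Normalized Value for Information Purchases.'' \emph{Journal of Economic Theory} 170: 266--288.
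\bibitem[Delqui\'e(2008)]{delquie} Delqui\'e, P. 2008. ``The Value of Information and Intensity of Preference.'' \emph{Decision Analysis} 5: 129--139.
\bibitem[Diamond and Stiglitz(1974)]{diamond} Diamond, P.~A., and J.~E. Stiglitz. 1974. ``Increases in Risk and in Risk Aversion.'' \emph{Journal of Economic Theory} 8: 337--360.
\bibitem[Eeckhoudt and Godfroid(2000)]{eeckhoudt} Eeckhoudt, L., and P. Godfroid. 2000. ``Risk Aversion and the Value of Information.'' \emph{Journal of Economic Education} 31: 382--388.
\bibitem[Hilton(1981)]{hilton} Hilton, R.~W. 1981. ``The Determinants of Information Value: Synthesizing Some General Results.'' \emph{Management Science} 27: 57--64.
\bibitem[Jewitt(1987)]{jewitt87} Jewitt, I. 1987. ``Risk Aversion and the Choice between Risky Prospects: The Preservation of Comparative Statics Results.'' \emph{Review of Economic Studies} 54: 73--85.
\bibitem[Jewitt(1989)]{jewitt89} Jewitt, I. 1989. ``Choosing between Risky Prospects: The Characterization of Comparative Statics Results, and Location Independent Risk.'' \emph{Management Science} 35: 60--70.
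\bibitem[Karlin and Rubin(1956)]{karlinrubin} Karlin, S., and H. Rubin. 1956. ``The Theory of Decision Procedures for Distributions with Monotone Likelihood Ratio.'' \emph{Annals of Mathematical Statistics} 27: 272--299.
\bibitem[Kihlstrom et~al.(1981)]{krw} Kihlstrom, R.~E., D. Romer, and S. Williams. 1981. ``Risk Aversion with Random Initial Wealth.'' \emph{Econometrica} 49: 911--920.
\bibitem[Mehrez(1985)]{mehrez} Mehrez, A. 1985. ``The Effect of Risk Aversion on the Expected Value of Perfect Information.'' \emph{Operations Research} 33: 455--458.
\bibitem[Pratt(1988)]{pratt88} Pratt, J.~W. 1988. ``Aversion to One Risk in the Presence of Others.'' \emph{Journal of Risk and Uncertainty} 1: 395--413.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:lottery}}\label{app:lottery}

We construct the lottery and record two properties of its probabilities. We then compare $G$ and $H$ separately at high and at low wealth.

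\paragraph{The density is quasi-concave.}
Fix $c>0$. By regularity with $A=\R$, the set $\{w\in J:f(w)>f(w-c)\}$ is an interval. It is unbounded below, since otherwise $F(w)\le F(w-c)$ for some $w\in J$. So on a grid of step $c$, a strict rise of $f$ never follows a strict fall.

Suppose that $w_1<w_2<w_3$ in $J$ satisfied $f(w_2)<\min\{f(w_1),f(w_3)\}$. By continuity, we could move $w_3$ slightly so that the three points lie on a common grid. This is a contradiction, so $f$ is quasi-concave.

\paragraph{Construction of the lottery.}
List $\zero$ and the assets used by the strategy as $\zero=b_0\preceq b_1\preceq\dots\preceq b_n$, and write $T_k(w)=w+b_k(w)$. Let $K$ be the random index of the chosen asset. Since the strategy is monotone, $\{K\le k\}=\{S\in A_k\}$ for upper sets $A_0\subseteq\dots\subseteq A_n=\R$. Put $f_k=q_{A_k}f$, extended by zero outside $J$, and $\rho_{k,c}=\rho_{A_k,c}$. Thus $f_0\le\dots\le f_n=f$. Define
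\[
\Lambda_k=\min_{0\le c\le\mu}\ \sup_{w^*\le w<\omega}\rho_{k,c}(w)\quad(k<n),\qquad\Lambda_n=1.
\]
The minimum exists because the supremum is lower semicontinuous in $c$. Taking $c=0$ shows that $\Lambda_k\le1$, and $\Lambda_k$ is nondecreasing in $k$. The blind lottery draws $b_k$ with probability $\lambda_k=\Lambda_k-\Lambda_{k-1}$, where $\Lambda_{-1}=0$.

The first property is
\begin{equation}\label{eq:P1}
\rho_{k,c}(w')\ge\min\{\rho_{k,c}(w),\Lambda_k\}\qquad\text{for } k<n,\ c\in[0,\mu],\ w\le w'\le w^*.
\end{equation}
Indeed, quasi-concavity gives $\rho_{k,c}(w')\ge\min\{\rho_{k,c}(w),\rho_{k,c}(w'')\}$ for each $w''\in[w^*,\omega)$. Now take the supremum over $w''$.

The second property is that there are $\mu\ge c_0\ge\dots\ge c_n=0$ with
\begin{equation}\label{eq:P2}
f_k(w)\le\Lambda_kf(w-c_k)\qquad\text{for all } w\ge w^*.
\end{equation}
For $k<n$, let $C_k$ be the set of $c\in[0,\mu]$ such that $f_k(w)\le\Lambda_kf(w-c)$ on $[w^*,\omega)$. It is nonempty by the definition of $\Lambda_k$. It is a closed interval because $f$ is continuous and quasi-concave. We claim that $\min C_k\le\max C_j$ whenever $j<k<n$.

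Suppose instead that $c=\max C_j<c'=\min C_k$. Since $c\notin C_k$, some $w_1\in[w^*,\omega)$ satisfies
\begin{equation}\label{eq:w1}
\Lambda_kf(w_1-c)<f_k(w_1)\le\Lambda_kf(w_1-c').
\end{equation}
In particular, $f(w_1-c)<f(w_1-c')$. For $w\in[w_1,\omega)$, quasi-concavity gives first $f(w-c)\le f(w_1-c)$, and then
\[
f(w-c')\ge\min\{f(w_1-c'),f(w-c)\}=f(w-c).
\]
Hence $f_j(w)\le\Lambda_jf(w-c')$ for these $w$. For $w\in[w^*,w_1]$, \eqref{eq:tp2} and \eqref{eq:w1} give
\[
f_j(w)f_k(w_1)\le f_j(w_1)f_k(w)\le\Lambda_jf(w_1-c)\,\Lambda_kf(w-c')\le\Lambda_jf(w-c')f_k(w_1).
\]
Since $f_k(w_1)>0$, the same bound holds there. So $c'\in C_j$, a contradiction.

The claim implies that $c_j=\max_{j\le k<n}\min C_k$ belongs to $C_j$. These numbers are nonincreasing in $j$, which proves \eqref{eq:P2}.

\paragraph{A common bound.}
Fix $m$ and put $z=m+\mu$. Let $\tau_k=\sup\{w:T_k(w)\le z\}\in[-\infty,\infty]$, so that $T_k(w)\le z$ if and only if $w\le\tau_k$. Since $T_k$ is $1$-Lipschitz, $T_k(w)\le m$ implies $T_k(w+\mu)\le z$. Hence
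\begin{equation}\label{eq:Hbound}
H(m)\le\sum_{k=0}^n\lambda_kF(\tau_k-\mu).
\end{equation}
We show that $G(m)$ is at least the right side if $z\ge w^*$, and also if $z<w^*$ and $G(t)>F(t)$ for some $t\le m$. This proves \eqref{eq:dom}.

\paragraph{High wealth: $z\ge w^*$.}
Here $z=\tau_0\le\dots\le\tau_n$. Set $\tau_{n+1}=\infty$, $c_{n+1}=0$ and $\bar F=1-F$. For $w\in(\tau_k,\tau_{k+1}]$, we have $T_K(w)>z$ exactly when $K\le k$. Using \eqref{eq:P2}, then $c_{k+1}\le c_k$, and then summation by parts,
\begin{align*}
1-G(m)=\sum_{k=0}^n\int_{\tau_k}^{\tau_{k+1}}f_k(w)\dd w
&\le\sum_{k=0}^n\Lambda_k\bigl[\bar F(\tau_k-c_k)-\bar F(\tau_{k+1}-c_k)\bigr]\\
&\le\sum_{k=0}^n\Lambda_k\bigl[\bar F(\tau_k-c_k)-\bar F(\tau_{k+1}-c_{k+1})\bigr]\\
&=\sum_{k=0}^n\lambda_k\bar F(\tau_k-c_k)\ \le\ \sum_{k=0}^n\lambda_k\bar F(\tau_k-\mu).
\end{align*}
This is the required inequality.

\paragraph{Low wealth: $z<w^*$.}
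Now $z=\tau_0\ge\dots\ge\tau_n$. For $w\le z$, let $\kappa(w)=\max\{k:\tau_k\ge w\}$. This is a nonincreasing, left-continuous step function, and $T_K(w)\le z$ exactly when $w\le z$ and $K\le\kappa(w)$. Therefore
\begin{equation}\label{eq:target}
G(m)-\sum_{k=0}^n\lambda_kF(\tau_k-\mu)=\int_{-\infty}^z\bigl[f_{\kappa(w)}(w)-\Lambda_{\kappa(w)}f(w-\mu)\bigr]\dd w.
\end{equation}
Suppose that $G(t)>F(t)$, where $\delta=m-t\ge0$. For $x\le z$, define
\[
Q(x)=\int_{-\infty}^xf_{\kappa(w)}(w-\delta)\dd w\ \le\ F(x-\delta).
\]
By the Lipschitz property, $G(t)\le\Pr(T_K(W+\delta)\le z)=Q(z)$. So $Q(z)>F(z-\mu-\delta)$. Let $(x_1,z]$, with $x_1\ge-\infty$, be the largest such interval on which $Q(x)>F(x-\mu-\delta)$. On this interval, define $c(x)\in[0,\mu)$ by
\[
Q(x)=F\bigl(x-c(x)-\delta\bigr).
\]
Since $F$ has a positive continuous derivative on $J$, the function $c(\cdot)$ is locally absolutely continuous. Almost everywhere, $1-c'(x)=\theta(x)$, where
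\[
\theta(x):=\rho_{\kappa(x),c(x)}(x-\delta).
\]

We track the quantity
\[
\Psi(x)=\int_{-\infty}^x\bigl[f_{\kappa(w)}(w)-\Lambda_{\kappa(w)}f(w-\mu)\bigr]\dd w-\Lambda_{\kappa(x)}\bigl[F(x-c(x))-F(x-\mu)\bigr].
\]
The last bracket is nonnegative, so by \eqref{eq:target} it suffices to show that $\Psi(z)\ge0$. The function $\Psi$ is left-continuous. It is locally absolutely continuous between the finitely many jumps of $\kappa$, and at these points it can only jump upward. We establish two facts about it.

\medskip
\emph{(A) At almost every $x$ with $\theta(x)<1$, $\Psi'(x)\ge0$.}
Write $k=\kappa(x)$ and $c=c(x)$. We have $k<n$, because $x\le\tau_n$ would imply $c=0$ and $\theta(x)=1$. By \eqref{eq:P1},
\[
\rho_{k,c}(x)\ge\min\{\theta(x),\Lambda_k\}\ge\Lambda_k\theta(x).
\]
Hence $\Psi'(x)=f_k(x)-\Lambda_kf(x-c)\theta(x)\ge0$.

\medskip
\emph{(B) At every $x$ with $\theta(x)\ge1$, $\Psi(x)\ge0$.}
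Write $c=c(x)$ and $y=\max\{x-\delta,\min\{x,\tau_n\}\}$. We first note that
\[
\int_{-\infty}^yf_{\kappa(w)}(w)\dd w\ge F(y-c).
\]
If $y=x-\delta$, this holds because $\kappa(w)\ge\kappa(w+\delta)$, so that the integral is at least $Q(x)=F(y-c)$. Otherwise $y\le\tau_n$, and the integral equals $F(y)$.

Next let $w\in(y,x]$ and $k=\kappa(w)$. Then $\kappa(x)\le k<n$, so $\rho_{k,c}(x-\delta)\ge\theta(x)\ge1$. By \eqref{eq:P1}, $f_k(w)\ge\Lambda_kf(w-c)$. Combining the two ranges, and using $\Lambda_{\kappa(w)}\le1$ on the first,
\[
\int_{-\infty}^xf_{\kappa(w)}(w)\dd w\ge\int_{-\infty}^x\Lambda_{\kappa(w)}f(w-c)\dd w.
\]
Since $\Lambda_{\kappa(w)}=\sum_j\lambda_j\mathbf 1_{\{w\le\tau_j\}}$, the integral in $\Psi(x)$ is therefore at least
\[
\sum_{j=0}^n\lambda_j\Bigl[F\bigl(\min\{x,\tau_j\}-c\bigr)-F\bigl(\min\{x,\tau_j\}-\mu\bigr)\Bigr].
\]
Every term is nonnegative, and the terms with $j\le\kappa(x)$ sum to $\Lambda_{\kappa(x)}[F(x-c)-F(x-\mu)]$. This proves (B).

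\medskip
Suppose that $\theta\ge1$ somewhere in $(x_1,z]$, and let $x_0$ be the supremum of such points. By (B) and left-continuity, $\Psi(x_0)\ge0$. By (A), $\Psi$ is nondecreasing on $[x_0,z]$. Hence $\Psi(z)\ge0$.

Suppose instead that $\theta<1$ throughout $(x_1,z]$. Then $c(\cdot)$ is increasing, so $c(x)\le c(z)<\mu$. If $x_1$ were finite, continuity would give
\[
Q(x_1)\ge F(x_1-c(z)-\delta)>F(x_1-\mu-\delta),
\]
contrary to the maximality of the interval. So $x_1=-\infty$. By (A), $\Psi$ is nondecreasing on $(-\infty,z]$. Also $|\Psi(x)|\le2F(x)\to0$ as $x\to-\infty$. Again $\Psi(z)\ge0$. \qed

\section{Proofs of the Other Lemmas in Section~\ref{sec:approach}}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Let $b_0\preceq\dots\preceq b_n$ be the assets used by a strategy satisfying \eqref{eq:buy}. Fix $\epsilon>0$. Let $U_k(w)$ be $u(w+b_k(w)-\mu)$ plus $\epsilon k$ if $w\le w^*$, and minus $\epsilon k$ if $w>w^*$. Put $V_k(s)=\int U_k(w)h_w(s)\dd F(w)$. We restrict attention to signals for which these integrals converge absolutely and $\int h_w(s)\dd F(w)>0$. Such signals have probability one.

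For $j<k$, the difference $U_j-U_k$ is strictly negative on $(-\infty,w^*]$ and strictly positive elsewhere. Write $V_j-V_k=P-N$, where $P(s)$ and $N(s)$ are the integrals of $|U_j-U_k|h_w(s)$ over $w>w^*$ and over $w\le w^*$. Then $P+N>0$, and the MLR property gives $P(s)N(s')\le P(s')N(s)$ for $s<s'$. If $P(s)\ge N(s)$, then $P(s)>0$, and so $P(s')\ge N(s')$.

It follows that the smallest maximizer of $k\mapsto V_k(s)$ is nonincreasing in $s$. Extend it to a nonincreasing function on $\R$. The resulting monotone strategy maximizes the perturbed payoff, so its true payoff is at most $2n\epsilon$ below that of the original strategy. Take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:falling}]
The strategy declines the contract on an upper set $A$. Write $q=q_A$. If $T(W)\le m<w^*$, then $W\le T(W)$, so terminal wealth is at most $m$ after either choice. Hence $D\le0$ below $w^*$. Under (a), $F_{T(W)}=1$ on $[w^*,\infty)$, so $D\ge0$ there.

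Assume that (b) holds and (a) does not. Then $T$ is unbounded above. For $m\ge w^*$, let $\tau(m)=\max\{w:T(w)\le m\}$. This function is nondecreasing and concave, and $\tau(m)-m=-b(\tau(m))$ is nondecreasing. Put $x=\tau(m)$, $a=x-m-\mu$ and $e=\tau(m+\mu)-x$. Then
\begin{align*}
D(m)&=\int_{m+\mu}^\infty qf+\int_{\tau(m+\mu)}^\infty(1-q)f-\int_{\tau(m)}^\infty f\\
&=\int_0^aq(x-y)f(x-y)\dd y-\int_0^e\bigl(1-q(x+y)\bigr)f(x+y)\dd y.
\end{align*}
Suppose that $D(m)>0$, so that $a>0$. For $m'>m$, the corresponding quantities satisfy $x'\ge x$, $a'\ge a$ and $e'\le e$. If $x'\ge\omega$, the second integral vanishes at $m'$, and $D(m')\ge0$. Otherwise let $\xi=f(x')/f(x)$. Log concavity gives $f(x'-y)\ge\xi f(x-y)$ and $f(x'+y)\le\xi f(x+y)$ for $y\ge0$. Since $q$ is nondecreasing, $D(m')\ge\xi D(m)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dara}]
For $\zeta\in\{u,v\}$, let $\Gamma_\zeta(w)=\E[\zeta(T(w)+Y)-\zeta(T(w))\mid W=w]$. Concavity of $u$ relative to $v$ gives $u(x+y)-u(x)\le\psi(x)[v(x+y)-v(x)]$. Therefore
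\begin{equation}\label{eq:tangent}
\Gamma_u(w)\le\psi(T(w))\,\Gamma_v(w).
\end{equation}
Suppose that $\E\Gamma_u(W)>0$. Then both $\Gamma_u$ and $\Gamma_v$ are positive somewhere.

Let $\zeta$ be the utility with DARA. The function
\[
\frac{\zeta(x+y)-\zeta(x)}{\zeta'(x)}=\int_0^y\frac{\zeta'(x+t)}{\zeta'(x)}\dd t
\]
is nondecreasing in $y$. By log convexity of $\zeta'$, it is also nondecreasing in $x$, for either sign of $y$. For $w\ge w^*$, the payoff $\beta_s(w)$ is nondecreasing in both $s$ and $w$, and $S$ increases stochastically with $w$. Hence $\Gamma_\zeta(w)/\zeta'(T(w))$ is nondecreasing on $J\cap[w^*,\infty)$. For $w\le w^*$ we have $Y\le0$, so $\Gamma_\zeta(w)\le0$. Thus $w_0=\inf\{w:\Gamma_\zeta(w)>0\}$ is finite, and $\Gamma_\zeta$ is nonpositive below $w_0$ and nonnegative above it.

Let $\psi_0=\psi(T(w_0))$, and note that $\psi\circ T$ is nonincreasing. If $\zeta=v$, then \eqref{eq:tangent} gives $\Gamma_u\le(\psi\circ T)\Gamma_v\le\psi_0\Gamma_v$. If $\zeta=u$, it gives $\Gamma_v\ge\Gamma_u/(\psi\circ T)\ge\Gamma_u/\psi_0$. In both cases $\E\Gamma_v(W)>0$.
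\end{proof}

\section{Proof of Proposition~\ref{prop:regular}}

Fix $A$ and $c$, and let $R(w)=\log f(w)-\log f(w-c)$, so that $\rho_{A,c}=q_Ae^R$. We use the fact that a function which is nondecreasing up to a point, and log concave from that point on, is quasi-concave.

In case (i), both $R$ and $q_A$ are nondecreasing.

In case (ii), write $p=(\log f)''$. There is $w_1\in[-\infty,\omega]$ such that $p\ge0$ below $w_1$ and $p<0$ above it. Below $w_1$, $R'(w)=\int_{w-c}^wp\ge0$, so $\rho_{A,c}$ is nondecreasing up to $w_1$. Above $w_1$,
\[
p(w)=\min\{0,p(w)\}\le\min\{0,p(w-c)\}\le p(w-c).
\]
So $R''\le0$ there, and $\rho_{A,c}$ is log concave from $w_1$ on.

In case (iii), put $\ell=\omega-w$ and $y=\log\ell$. Quasi-concavity is unaffected by this monotone change of variable. As a function of $y$, $q_A$ is nonincreasing and log concave. It therefore suffices to show that $R$, as a function of $y$, is concave up to some point and nonincreasing after it.

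A gamma density of shape $k\le1$ falls under (i). For $k>1$, $R$ equals a constant minus $(k-1)\log(1+ce^{-y})$, which is concave everywhere.

For a lognormal loss, measure money in units of the mode. Then $2\sigma^2R=(\log(\ell+c))^2-y^2$. With $\pi=\ell/(\ell+c)$,
\[
\sigma^2\frac{\mathrm dR}{\mathrm dy}=\ell\left[\frac{\log(\ell+c)}{\ell+c}-\frac{\log\ell}{\ell}\right],
\qquad
\sigma^2\frac{\mathrm d^2R}{\mathrm dy^2}=(1-\pi)\bigl[\pi\log(\ell+c)-1-\pi\bigr].
\]
The function $(\log t)/t$ is at most $1/e$ and decreases for $t\ge e$. For $\ell\le e$, this gives $\pi\log(\ell+c)\le\ell/e\le1$, so $R$ is concave. For $\ell\ge e$, it shows that $R$ is nonincreasing. \qed

\section{Proof of Proposition~\ref{prop:reversal}}\label{app:reversal}

By the MLR property, the posterior mean $p(s)=\E[W\mid S=s]$ is nondecreasing on a set of signals of probability one. It is not almost surely constant. If it were, $\Cov(W,q_A(W))$ would vanish for every upper set $A$. Each nondecreasing function $q_A$ would then be almost surely constant, and $S$ would be independent of $W$.

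We can therefore choose $w^*<\E W$ with $\Pr(p(S)<w^*)>0$ and $\Pr(p(S)=w^*)=0$. Let $b(w)=w^*-w$ and $v(m)=m$. Then $v$ satisfies ZAZI, and
\[
\mu:=M(v)=\E\max\{p(S),w^*\}-\E W>0.
\]
Up to a null set, the event $\{p(S)>w^*\}$ equals $\{S\in A\}$ for an upper set $A$ of positive probability. By hypothesis, there is $t<w^*-\mu$ such that $q_A(w+\mu)f(w+\mu)>f(w)$ for all $w\le t$. Multiplying by $t-w$ and integrating gives
\begin{equation}\label{eq:tail}
\E\bigl[(t+\mu-W)^+\mathbf 1_A(S)\bigr]>\E(t-W)^+.
\end{equation}

For $\epsilon>0$, let $u(m)=m-\epsilon(t-m)^+$. This utility is concave, hence more risk averse than $v$. For small $\epsilon$ it satisfies ZAZI, since $\E u(W)=\E W-\epsilon\E(t-W)^+$ exceeds $u(w^*)=w^*$. Its informed payoff at price $\mu$ is
\[
\E\max\Bigl\{p(S)-\epsilon\,\E\bigl[(t+\mu-W)^+\mid S\bigr],\ w^*\Bigr\}-\mu.
\]
By dominated convergence and $\Pr(p(S)=w^*)=0$, this equals
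\[
\E W-\epsilon\,\E\bigl[(t+\mu-W)^+\mathbf 1_A(S)\bigr]+o(\epsilon).
\]
By \eqref{eq:tail}, it is strictly below $\E u(W)$ for small $\epsilon$. The informed payoff is decreasing and Lipschitz in the price, so $M(u)<\mu=M(v)$. \qed

\end{document}
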